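\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\title[The local identity on the metaplectic group]{A short proof of the local identity for Whittaker coefficients on the metaplectic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bs}{\backslash}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Mp}{\widetilde{\operatorname{Sp}}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\mira}{\mathcal{P}}
\newcommand{\Whit}{\mathbb{W}}
\newcommand{\des}{\mathcal{D}}
\newcommand{\stint}{\int^{st}}
\newcommand{\ord}{\mathfrak{A}}
\newcommand{\lie}{\mathfrak{g}'}
\newcommand{\lieev}{\mathfrak{g}'_{\mathrm{ev}}}
\newcommand{\lieodd}{\mathfrak{g}'_{\mathrm{odd}}}
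\newcommand{\lat}{\mathfrak{l}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ub}{\bar{\mathbf{u}}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\blk}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Lapid and Mao reduced their analogue of the Ichino--Ikeda conjecture for the metaplectic group to the determination of local constants, and proved that at a finite place the constant is a root number. We give a short and purely local proof of the latter theorem. Both sides of the identity defining the constant are evaluated on one section, built from a Howe vector, and each becomes the volume of a lattice. The argument is the same for all residual characteristics and all additive characters, and it does not pass through the tempered case.
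\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a number field and $\A$ its adele ring. In \cite{LMconj}, Lapid and Mao proposed a formula of Ichino--Ikeda type which compares the Whittaker--Fourier coefficient of a cusp form with its Petersson norm. This note concerns the case of the double cover $\Mp_n$ of the symplectic group of rank $n$.

We first recall what is known in this case. Let $\pi=\pi_1\boxplus\dots\boxplus\pi_k$ be an automorphic representation of $\GL_{2n}(\A)$, where the $\pi_i$ are distinct, unitary and cuspidal, $L^S(\frac12,\pi_i)\ne0$, and $L^S(s,\pi_i,\wedge^2)$ has a pole at $s=1$. Let $\tilde\pi$ be its descent to $\Mp_n(\A)$ \cite{GRSbook} with respect to a non-degenerate character $\psi_{N'}$ of a maximal unipotent subgroup $N'$. Define the Whittaker coefficients $\mathcal W$ and the Petersson pairing using probability measures. By \cite[Theorem 6.2]{LMred}, for $\varphi\in\tilde\pi$, $\varphi^\vee\in\tilde\pi^\vee$ and a large finite set of places $S$,
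\begin{multline}\label{eq: global}
\mathcal W^{\psi_{N'}}(\varphi)\,\mathcal W^{\psi_{N'}^{-1}}(\varphi^\vee)=
2^{-k}\Big(\prod_{i=1}^n\zeta_F^S(2i)\Big)\frac{L^S(\frac12,\pi)}{L^S(1,\pi,\operatorname{sym}^2)}\Big(\prod_{v\in S}c_{\pi_v}^{-1}\Big)\\
\times\vol(N'(\OO_S)\bs N'(F_S))^{-1}\stint_{N'(F_S)}(\tilde\pi(u)\varphi,\varphi^\vee)\psi_{N'}(u)^{-1}\,du.
\end{multline}
The integral is regularized as in \cite{LMconj}, and $c_{\pi_v}$ is a constant of proportionality in a local identity. The conjecture says that the product of these constants is $1$. Our aim is to give a new proof of the main theorem of \cite{LM}.

\begin{theorem}[Lapid--Mao]\label{thm: intro}
In \eqref{eq: global}, $c_{\pi_v}=\epsilon(\frac12,\pi_v,\psi_v)$ at every finite place $v$.
\end{theorem}

This theorem is the main input for the proof in \cite{ILM} of the formal degree conjecture for generic discrete series of $\Mp_n$. As in \cite{LM}, we deduce it from a local statement, Theorem \ref{thm: main}, which we prove in the same generality.

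The original proof first reduces to tempered representations, by classification and globalization. It then transforms a conditionally convergent integral, using the stability \cite{LMstab} and non-vanishing of Bessel functions, the functional equations of \cite{LMfe}, and the model transitions of \cite{LMmodel}. None of these is needed here.

The closest earlier work is that of Lapid, Mao and Morimoto \cite{LMM}. They prove the corresponding identity for the descent to the symplectic group by testing it on a section built from a Howe vector, and our proof has the same starting point. Their calculation \cite[\S\S14--16]{LMM} involves a change of additive character, root exchange, and a separate argument with a Gauss sum in residual characteristic two. It expresses the constant through the central character of the descent. In the metaplectic case we can do without these three steps. The Fourier--Jacobi integral is evaluated by reducing one Lagrangian subspace modulo an ideal (\S\ref{sec: FJ}), and this works equally well for $p=2$. We also have to identify the constant with the root number, and we do so by comparing two eigenfunctionals of one Hecke operator (\S\ref{sec: sign}).

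Several other ingredients are borrowed. Vectors of the kind we use go back to Howe and Rodier \cite{Ro} and were developed by Baruch \cite{Ba}. Our compact subgroup is of the type attached to a nilpotent element by M{\oe}glin and Waldspurger \cite{MW}. The invariant functional in \S\ref{sec: sign} is due to Ginzburg, Rallis and Soudry \cite[\S3.3]{GRS}, and its relation to the intertwining operator was found, for tempered $\pi$ and by a different method, in \cite{LMmodel}. The Hecke operator is the one from the Jacquet--Casselman theory \cite{Ca}.

The results that we quote are the basic theory of Jacquet modules and the facts stated in \S\S\ref{sec: notation}--\ref{sec: statement}. No result of \cite{LM}, \cite{LMmodel} or \cite{LMM} is assumed. The proof is outlined in \S\ref{sec: sketch} and given in \S\S\ref{sec: test}--\ref{sec: proof}. The appendix proves a known fact about linear periods on $\GL_{2n}$.

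\section{Notation and preliminaries}\label{sec: notation}

From now on $F$ is a finite extension of $\mathbb Q_p$, for any prime $p$, with ring of integers $\OO$ and uniformizer $\varpi$. The conventions are those of \cite{LMred,LM}.

\subsection{Groups and group elements}
\begin{itemize}
\item $w_m\in\GL_m$ is the antidiagonal permutation matrix, $h^*=w_m(h^\tp)^{-1}w_m$, and $\xi_m=(0,\dots,0,1)$. In $\GL_m$ we have the upper unitriangular group $N_m$ and the group $\mira_m$ of matrices with last row $\xi_m$. We embed $\GL_{m-1}$ in the upper left corner.
\item $\MM=\GL_{2n}$, and $H_\MM$ is the centralizer in $\MM$ of $E=\diag(1,-1,\dots,1,-1)$.
\item $\Sp_m\subset\GL_{2m}$ preserves the form $\langle\cdot,\cdot\rangle$ with matrix $\left(\begin{smallmatrix}&w_m\\-w_m&\end{smallmatrix}\right)$. We put $G=\Sp_{2n}$, $G'=\Sp_n$, and $\eta(g)=\diag(I_n,g,I_n)\in G$ for $g\in G'$.
\item $P=\varrho(\MM)U\subset G$ and $P'=\varrho'(\GL_n)U'\subset G'$ are the Siegel parabolic subgroups. Both $\varrho$ and $\varrho'$ are given by $h\mapsto\diag(h,h^*)$. The upper unitriangular subgroups of $G$ and $G'$ are $N$ and $N'$.
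\item $\tilde G=G'\times\{\pm1\}$ is the metaplectic group with Rao's cocycle, and $\tilde g=(g,1)$. Since $\widetilde{ugu'}=\tilde u\tilde g\tilde u'$ for $u,u'\in N'$, we regard $N'$ as a subgroup of $\tilde G$. The support of a genuine function is regarded as a subset of $G'$.
\item $V\subset N$ is the unipotent radical of the parabolic subgroup of $G$ with Levi part $\GL_1^n\times\Sp_n$. We put
\[
w_U=\begin{pmatrix}&I_{2n}\\-I_{2n}&\end{pmatrix},\quad
\gamma=\left(\begin{smallmatrix}&I_n&&\\&&&I_n\\-I_n&&&\\&&I_n&\end{smallmatrix}\right),\quad
D=G\cap\left\{\left(\begin{smallmatrix}I_n&*&0&*\\&I_n&0&0\\&&I_n&*\\&&&I_n\end{smallmatrix}\right)\right\}
\]
and $V_\gamma=V\cap\gamma^{-1}N\gamma$. The vector group $D$ is a set of representatives for $V_\gamma\bs V$. For $d\in D$ let $\underline d=(d_{n,n+1},\dots,d_{n,2n})$.
\end{itemize}

\subsection{Characters and measures}
Fix a non-trivial character $\psi$ of $F$, and let $c\OO$ be the largest fractional ideal in its kernel. For a square matrix $Z$ put $\theta(Z)=\sum_iZ_{i,i+1}$. We use the character $\psi\circ\theta$ on $N_m$, and on $N'$ the character
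\[
\psi_{N'}(u)=\psi(u_{1,2}+\dots+u_{n-1,n}-\tfrac12u_{n,n+1}).
\]
The measure on $F$ is self-dual for $\psi$. On an algebraic subgroup of $G$, and on its Lie algebra, we use the measure given by a gauge form attached to the lattice of integral matrices. Quotients carry quotient measures.

\subsection{Weil representation}
Let $\omega=\omega_{\psi^{-1}}$ be the Weil representation of $V\rtimes\tilde G$ on $C_c^\infty(F^n)$, normalized as in \cite[\S2.4]{LMred}. It is smooth and genuine. The only formulas we need are
\begin{align}
\omega(d)\Phi(r)&=\psi(-\tfrac12d_{n,3n+1})\Phi(r+\underline d),&&d\in D,\label{eq: weil1}\\
\omega(\widetilde{\varrho'(h)})\Phi(r)&=\gamma_{\psi^{-1}}(\det h)\abs{\det h}^{\frac12}\Phi(rh),&&h\in\GL_n,\label{eq: weil2}
\end{align}
where $\gamma_{\psi^{-1}}$ is the Weil factor, a root of unity.

\subsection{Representations of metaplectic type}\label{sec: meta}
Throughout, $\pi$ is an irreducible, generic, unitarizable representation of $\MM$ of \emph{metaplectic type}: it has an $H_\MM$-invariant linear form $\ell\ne0$. Its central character is then trivial. By \cite{JR}, $\pi$ is self-dual and $\ell$ is unique up to a scalar. Hence
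\[
\ell\circ\pi(w_{2n})=\epsilon_\pi\ell
\]
for a sign $\epsilon_\pi$. We realize $\pi$ in its Whittaker model $\Whit(\pi)$ for $\psi\circ\theta$. A function in $\Whit(\pi)$ is determined by its restriction to $\mira_{2n}$ \cite[\S4]{BZ}.

For $1\le k\le 2n$, let $\sigma_1\otimes\sigma_2$ be an irreducible subquotient of the normalized Jacquet module of $\pi$ for the standard parabolic subgroup of type $(k,2n-k)$. If the central character of $\sigma_1$ has absolute value $\abs{\cdot}^e$, then
\begin{equation}\label{eq: exponent}
e>-k/2.
\end{equation}
Indeed, $\pi$ is induced from unitary discrete series twisted by characters $\abs{\det}^{a_i}$ with $\abs{a_i}<\frac12$ \cite{Ta1}, so this follows from the geometric lemma and Casselman's criterion.

\section{Statement of main result}\label{sec: statement}

\subsection{The local descent}
Let $I_s$ be the space of smooth functions $W$ on $U\bs G$ such that, for each $g\in G$, the function
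\[
W[g]:h\mapsto\abs{\det h}^{-n-\frac12-s}W(\varrho(h)g)
\]
lies in $\Whit(\pi)$. With the action $gW=W(\cdot\,g)$, this is the representation induced from $\pi\abs{\det}^s$. The intertwining operator $I_s\to I_{-s}$ is defined by meromorphic continuation of
\begin{equation}\label{eq: M}
\int_UW(\varrho(E)w_Uug)\,du.
\end{equation}
It is holomorphic at $s=\frac12$ \cite[Proposition 4.1]{LMred}, and we write $M:I_{1/2}\to I_{-1/2}$ for its value there.

For $W\in I_s$ and $\Phi\in C_c^\infty(F^n)$, the Fourier--Jacobi transform is the genuine function
\begin{equation}\label{eq: A}
A(W,\Phi,\tilde g)=\int_{V_\gamma\bs V}W(\gamma v\eta(g))\,\omega(v\tilde g)\Phi(\xi_n)\,dv.
\end{equation}
The integral converges, and the result is left $(N',\psi_{N'})$-equivariant \cite[Lemma 4.5]{LMred}. Directly from the definition,
\begin{equation}\label{eq: equiv}
A(\eta(h)W,\omega(\tilde h)\Phi,\tilde g)=A(W,\Phi,\tilde g\tilde h),\qquad h\in G'.
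\end{equation}
The descent $\des_\psi(\pi)$ is the span of the functions $A(MW,\Phi,\cdot)$ with $W\in I_{1/2}$.

\subsection{The local constant}
For $\tilde W\in\des_{\psi^{-1}}(\pi)$ and $W\in I_{1/2}$ put
\[
\tilde J(\tilde W,W,\Phi)=\int_{N'\bs G'}\tilde W(\tilde g)A(W,\Phi,\tilde g)\,dg.
\]
Since $\pi$ is unitarizable, this integral converges and is the value at $s=\frac12$ of the local zeta integral of Ginzburg--Rallis--Soudry, which is holomorphic there \cite[Lemma 4.12]{LMred}.

The representation $\pi$ is called \emph{good} if, for every $\psi$, the descent is irreducible and $\tilde J(\tilde W,W,\Phi)=[\tilde W,A(MW,\Phi,\cdot)]$ for a non-degenerate invariant pairing on $\des_{\psi^{-1}}(\pi)\times\des_\psi(\pi)$. In that case \cite[\S5]{LMred} there is a constant $c_\pi$ such that
\begin{equation}\tag{MI}\label{eq: MI}
\stint_{N'}\tilde J(\tilde W(\cdot\,u),W,\Phi)\psi_{N'}(u)\,du=c_\pi\,\tilde W(1)\,A(MW,\Phi,1)
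\end{equation}
for all $\tilde W$, $W$ and $\Phi$. Here $\stint$ is the integral over any sufficiently large compact open subgroup. (In \cite{LM} the function $\Phi$ is absorbed into $W$ by a convolution.)

\begin{theorem}\label{thm: main}
Let $\pi$ be an irreducible, generic, unitarizable representation of $\MM$ of metaplectic type. If $\pi$ is good, then $c_\pi=\epsilon_\pi$.
\end{theorem}

\subsection{Relation to the global statement}
The finite local components $\pi_v$ in \eqref{eq: global} satisfy these hypotheses, and $c_{\pi_v}$ is the constant in \eqref{eq: MI} \cite[Theorem 6.2]{LMred}. Also, $\epsilon_\pi=\epsilon(\frac12,\pi,\psi)$ for every generic $\pi$ of metaplectic type \cite[Theorem 3.2]{LMred}. So Theorem \ref{thm: intro} follows from Theorem \ref{thm: main}.

\section{An informal sketch}\label{sec: sketch}

Let $w=\eta(-1)$. We will choose $x\in G$ so that $w$ conjugates $Q=x^{-1}Px$ to an opposite parabolic subgroup. We will also choose a compact open subgroup $K\subset G$ and a character $\chi$ of $K$, both preserved by $w$. The test vector $W_0$ is the $(K,\chi)$-eigenvector in $I_{1/2}$ which is supported on $PxK$ and has $W_0(x)=1$. The proof has four steps.
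\begin{enumerate}
\item The integral defining $MW_0(xw)$ is the volume $\mathsf v$ of a lattice (\S\ref{sec: test}).
\item For a suitable $\Phi$ there is $a>0$ such that $A(W,\Phi,1)=aW(x)$ for every $(K,\chi)$-eigenvector $W$ (\S\ref{sec: FJ}).
\item $MW_0(x)=\epsilon_\pi MW_0(xw)$ (\S\ref{sec: sign}). So the right-hand side of \eqref{eq: MI} is $c_\pi\epsilon_\pi a\mathsf v\tilde W(1)$.
\item After an averaging which matters only for $p=2$, the function $A(W_0,\Phi,\cdot)$ is supported on $N'\eta^{-1}(K)$. The left-hand side of \eqref{eq: MI} is then $a\mathsf v\tilde W(1)$ (\S\ref{sec: proof}).
\end{enumerate}

\section{A test vector}\label{sec: test}

\subsection{A change of basis}
Let $e_1,\dots,e_{4n}$ and $b_1,\dots,b_{2n}$ be the standard bases of $F^{4n}$ and $F^{2n}$. Define linear maps $\alpha,\beta:F^{2n}\to F^{4n}$ by
\[
\alpha(b_i)=(-1)^{n-i}e_i,\quad\alpha(b_{n+i})=e_{3n+i},\quad\beta(b_i)=e_{n+i},\quad\beta(b_{n+i})=(-1)^ie_{2n+i}\qquad(1\le i\le n).
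\]
Their images are orthogonal, and $\langle\alpha(u),\alpha(u')\rangle=-\langle\beta(u),\beta(u')\rangle=(u,u')$, where
\[
(b_i,b_j)=(-1)^{n-i}\delta_{i+j,2n+1}.
\]
Let $Z^\dagger$ be the adjoint of $Z\in\Mat_{2n}$ for this form. Explicitly, $Z^\dagger_{i,j}=(-1)^{i-j}Z_{2n+1-j,2n+1-i}$. In particular $\theta(Z^\dagger)=-\theta(Z)$ and $E^\dagger=-E$.

From now on we represent $g\in G'$ by the matrix for which $\eta(g)\beta(u)=\beta(gu)$. This only changes the signs of some entries. The Lie algebra of $G'$ becomes $\lie=\{Z:Z^\dagger=-Z\}$, and
\[
\psi_{N'}(u)=\psi(\tfrac12\theta(u)).
\]
The shift $Y$, given by $Yb_i=b_{i+1}$ and $Yb_{2n}=0$, lies in $\lie$, and $\theta(Z)=\tr(YZ)$.

Put $\iota_\pm=\alpha\pm\beta$. The images of $\iota_+$ and $\iota_-$ are complementary Lagrangians, and $\langle\iota_+(u),\iota_-(u')\rangle=2(u,u')$. Block matrices for this decomposition are written in square brackets. For $h\in\MM$, $Z\in\lie$ and $g\in G'$ we have the following elements of $G$:
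\begin{gather*}
\mm(h)=\blk h00{(h^\dagger)^{-1}},\qquad\uu(Z)=\blk1Z01,\qquad\ub(Z)=\blk10Z1,\\
\eta(g)=\frac12\blk{1+g}{1-g}{1-g}{1+g},\qquad w=\eta(-1)=\blk0110.
\end{gather*}
Let $X=\iota_+(F^{2n})$, and let $Q=\mm(\MM)\uu(\lie)$ be its stabilizer.

The involution $w_*=\varrho(E)w_U$ sends $e_i$ to $(-1)^{i-1}e_{2n+i}$ for $i\le2n$. Put $\lambda=2(-1)^n$ and define $x\in G$ by $x\iota_+(b_i)=e_i$ and $x\iota_-(b_i)=\lambda w_*e_i$. Evaluating on basis vectors gives
\begin{equation}\label{eq: x}
x\mm(h)x^{-1}=\varrho(h),\qquad x\uu(Z)x^{-1}=\begin{pmatrix}I_{2n}&\lambda^{-1}ZE\\&I_{2n}\end{pmatrix},\qquad w_*x=\varrho(\lambda I_{2n})xw.
\end{equation}

\subsection{Compact open subgroups}
Fix $t\in F^*$ with $\abs t$ sufficiently small in terms of $F$, $n$, $\psi$ and $\pi$. Put
\[
\tau=t^2/c,\qquad u_i=\tau^ib_i,\qquad\Lambda=\bigoplus_{i=1}^{2n}\OO u_i,\qquad\LL=\iota_+(\Lambda)\oplus\iota_-(\Lambda).
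\]
Thus $\tau Yu_i=u_{i+1}$. The lattices $\Lambda$ and $\LL$ are self-dual for suitable multiples $(\cdot,\cdot)_0$ and $\langle\cdot,\cdot\rangle_0$ of the two symplectic forms. Let
\[
\ord_m=\{Z\in\Mat_m:Z_{i,j}\in\tau^{i-j}\OO\},\qquad\ord=\ord_{2n}=\operatorname{End}_\OO(\Lambda),\qquad\lat=t\ord\cap\lie.
\]
Then $\ord^\dagger=\ord$ and $\theta(t^2\ord)=c\OO$. It follows that $\psi\circ\theta$ is a character of $K_\MM=1+t\ord$. Likewise,
\[
K=\{k\in G:(k-1)\LL\subset t\LL\}\quad\text{has the character}\quad\chi\left(\blk{k_1}{*}{*}{k_2}\right)=\psi(\theta(k_1)).
\]
The upper left block of $k^{-1}$ is $k_2^\dagger$, so we also have $\chi(k)=\psi(\theta(k_2))$. Hence \emph{$w$ normalizes $K$ and preserves $\chi$}. We have the Iwahori factorization $K=\uu(\lat)\mm(K_\MM)\ub(\lat)$. Moreover
\[
K':=\eta^{-1}(K)=G'\cap(1+2t\ord),\qquad\chi'(k):=\chi(\eta(k))=\psi(\tfrac12\theta(k)).
\]
Let $I_s^\chi$ be the finite-dimensional space of $W\in I_s$ such that $kW=\chi(k)W$ for all $k\in K$.

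The \emph{reduction} of a subspace $X'\subset F^{4n}$ is the image of $X'\cap\LL$ in $\LL/t\LL$. It is a free direct summand of rank $\dim X'$ over $\OO/t\OO$.

\begin{lemma}\label{lem: graph}
A Lagrangian with the same reduction as $X$ has the form
\[
\eta(k)X=\{\alpha(u)+\beta(ku):u\in F^{2n}\}
\]
with $k\in K'$. In particular $QK=Q\eta(K')$.
\end{lemma}

\begin{proof}
Such a Lagrangian is a graph $\{\iota_+(u)+\iota_-(Zu)\}$ with $Z\in\lat$, and we take $k=(1-Z)(1+Z)^{-1}$. Since $K$ acts trivially on $\LL/t\LL$, it follows that $KX=\eta(K')X$.
\end{proof}

\subsection{Howe vectors}
The following support property is classical.

\begin{lemma}\label{lem: Howe}
Let $(t_1,t_2)$ be $(t,t)$ or $(t/2,2t)$. Let $f$ be a function on $\GL_m$ which transforms by $\psi\circ\theta$ under $N_m$ on the left and under $N_m\cap(1+t_1\ord_m)$ on the right. Assume that $\abs f$ is right invariant under $1+t_2\ord_m$. If $h\in\mira_m$ and $f(h)\ne0$, then $h\in N_m(1+t_2\ord_m)$.
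\end{lemma}

\begin{proof}
We may assume that $m>1$ and $h\in\GL_{m-1}$. Let $r\in F^{m-1}$ be the last row of $h$. Moving the last column of $N_m\cap(1+t_1\ord_m)$ across $h$ gives $\psi((r-\xi_{m-1})z)=1$ for all columns $z$ with $z_i\in t_1\tau^{i-m}\OO$. Hence $(r-\xi_{m-1})_i\in t_2\tau^{m-1-i}\OO$, which means that $h\in\mira_{m-1}(1+t_2\ord_{m-1})$. Now apply induction to $f|_{\GL_{m-1}}$.
\end{proof}

There is a unique $\phi\in\Whit(\pi)$ such that
\begin{equation}\label{eq: phi}
\phi(1)=1,\qquad\pi(k)\phi=\psi(\theta(k))\phi\quad(k\in K_\MM).
\end{equation}
For existence, start with any Whittaker function taking the value $1$ at the identity. For small $t$ it is fixed by the lower triangular part of $K_\MM$, so its projection to the $\psi\circ\theta$-eigenspace is an average over $N_{2n}\cap K_\MM$. This does not change the value at $1$. By Lemma \ref{lem: Howe}, an eigenvector vanishing at $1$ vanishes on $\mira_{2n}$ and is therefore zero. Thus the eigenspace is the line spanned by $\phi$.

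Let $W_0\in I_{1/2}^\chi$ be the function supported on $PxK=xQK$ and given by
\[
W_0(u\varrho(h)xk)=\abs{\det h}^{n+1}\phi(h)\chi(k),\qquad u\in U,\ h\in\MM,\ k\in K.
\]
It is well defined by \eqref{eq: phi}, since $Q\cap K=\uu(\lat)\mm(K_\MM)$. By looking at reductions we see that $w\notin QK$, and that $\ub(Z)\in QK$ exactly when $Z\in\lat$. The integrand in \eqref{eq: M} at $g=xw$ therefore has compact support, and \eqref{eq: x} gives
\begin{equation}\label{eq: Mw}
MW_0(xw)=\abs\lambda^{-n(2n+1)}\abs\lambda^{2n(n+1)}\int_{\lie}W_0(x\ub(Z))\,dZ=\abs2^n\vol(\lat).
\end{equation}

\section{The Fourier--Jacobi transform at the identity}\label{sec: FJ}

From now on $\Phi$ is the characteristic function of the lattice $\{r\in F^n:r_j\in2t\tau^{n-j}\OO\}$.

\begin{proposition}\label{prop: FJ}
There is a constant $a>0$ such that $A(W,\Phi,1)=aW(x)$ for all $s$ and all $W\in I_s^\chi$.
\end{proposition}

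We first need a constraint on the support of $W$. Let $Y$ act on $F^{4n}$ as $\left[\begin{smallmatrix}Y&0\\0&Y\end{smallmatrix}\right]$. This is an element of the Lie algebra of $G$, and $\tau Y$ preserves $\LL$.

\begin{lemma}\label{lem: stable}
If $W\in I_s^\chi$ and $W(xg)\ne0$, then the reduction of $g^{-1}X$ is stable under $\tau Y$.
\end{lemma}

\begin{proof}
Let $z,z'\in g^{-1}X\cap\LL$ and $R=\langle z,\cdot\rangle_0z'+\langle z',\cdot\rangle_0z$. For $r\in t\OO$, the element $1+rR$ lies in $K$ and fixes $g^{-1}X$ pointwise. So it lies in $(xg)^{-1}U(xg)$, and therefore $\chi(1+rR)=1$. As $R$ is in the Lie algebra of $G$, its two diagonal blocks have the same value of $\theta$. Thus
\[
1=\chi(1+rR)=\psi(\tfrac r2\tr(YR))=\psi(r\langle z,Yz'\rangle_0),\qquad r\in t\OO.
\]
This says that $\langle z,\tau Yz'\rangle_0\in t\OO$. The reduction of a Lagrangian is its own orthogonal complement in $\LL/t\LL$, and the lemma follows.
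\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: FJ}]
The elements of $D$ are the maps
\[
d(T,y):\quad\alpha(u)\mapsto\alpha(u+yu)+\beta(T^\dagger u),\qquad\beta(u)\mapsto\beta(u)+\alpha(Tu).
\]
Here $T\in\Mat_{2n}$ is supported in the upper left $n\times n$ block, so that $T^\dagger$ is supported in the lower right one, and $y\in\lie$ is supported in the upper right one. The group law is addition of the parameters. For $d=d(T,y)$ we have $\underline d=(T_{n,1},\dots,T_{n,n})$ and $d_{n,3n+1}=\theta(y)$.

The four blocks of $d-1$ with respect to $\iota_\pm$ are $\frac12(y\pm T\pm T^\dagger)$, with two plus signs in the upper left block. Hence $d\in K$ if and only if $T,y\in2t\ord$, and in that case $\chi(d)=\psi(\frac12\theta(y))$.

Let $d_0=d(-\diag(I_n,0),0)$. For $i\le n$ it sends $\iota_+(b_i)$ to $e_{n+i}$ and $\iota_+(b_{n+i})$ to $e_{3n+i}$. So $\gamma d_0$ agrees with $x$ on $X$, that is,
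\begin{equation}\label{eq: gamma}
\gamma d_0\in Ux.
\end{equation}
Substituting $v=d_0d$ in \eqref{eq: A} and using \eqref{eq: weil1}, we get
\[
A(W,\Phi,1)=\int_DW(xd)\,\psi(-\tfrac12\theta(y))\,\Phi(\underline d)\,dT\,dy,\qquad d=d(T,y).
\]
The integrand equals $W(x)$ on $D\cap K$. We show that it vanishes elsewhere, which proves the proposition with $a=\vol(D\cap K)$.

Suppose that $W(xd)\Phi(\underline d)\ne0$. After multiplying $d$ by an element of $D\cap K$ we may assume that the $n$-th row of $T$ is zero. Write $\LL/t\LL=\LL_1\oplus\LL_2$, where $\LL_1$ is spanned by the $\iota_\pm(u_i)$ with $i\le n$ and $\LL_2$ by those with $i>n$. Let $\delta_i$ be the coordinate along $\iota_-(u_i)$. Let $\XX$ be the reduction of $d^{-1}X$, and let $\FF\subset\XX$ be the reduction of the span of the vectors
\[
d^{-1}\iota_+(b_i)=\iota_+(b_i)-\alpha(Tb_i),\qquad i\le n.
\]
Then $\FF\subset\LL_1$ is free of rank $n$, and $\delta_n$ vanishes on it.

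By Lemma \ref{lem: stable}, $\XX$ is stable under $\tau Y$. Since $(\tau Y)^n$ maps $\LL_1$ isomorphically onto $\LL_2$, a comparison of cardinalities gives
\[
\XX=\FF\oplus(\tau Y)^n\FF.
\]
So $\delta_n$ vanishes on $\XX$, and hence so does $\delta_i=\delta_n\circ(\tau Y)^{n-i}$ for every $i\le n$. It follows that $\FF$, and then $\XX$, is contained in the reduction of $X$. The two reductions therefore coincide.

Now $d^{-1}\iota_+(u)=\alpha((1-y-T)u)+\beta((1-T^\dagger)u)$, so Lemma \ref{lem: graph} gives
\[
1-y-T=k^{-1}(1-T^\dagger)\quad\text{for some }k\in K'.
\]
The first $n$ columns of this equation show that $T\in2t\ord$. Then $T^\dagger\in2t\ord$, and the equation gives $y\in2t\ord$. Thus $d\in K$.
\end{proof}

\section{The sign}\label{sec: sign}

\begin{proposition}\label{prop: sign}
For all $W\in I_{1/2}^\chi$ we have $MW(xw)=\epsilon_\pi MW(x)$.
\end{proposition}

We prove this by comparing $W\mapsto MW(x)$ with a linear form on which $w$ visibly acts by $\epsilon_\pi$.

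\subsection{An invariant functional}
Let $H\simeq\Sp_n\times\Sp_n$ be the centralizer in $G$ of $\mm(E)=\left[\begin{smallmatrix}E&0\\0&-E\end{smallmatrix}\right]$. Call a matrix in $\Mat_{2n}$ \emph{even} if it commutes with $E$ and \emph{odd} if it anticommutes with $E$. This amounts to sorting the entries by the parity of $i-j$, so the decomposition $\lie=\lieev\oplus\lieodd$ induces one of $\lat$. We have $\dim\lieev=n^2$, and $\theta$ vanishes on even matrices. The elements $\uu(Z)$ and $\ub(Z)$ lie in $H$ exactly when $Z$ is odd.

The group $H\cap Q$ is a product of two Siegel parabolic subgroups, with modulus character $\mm(h)\mapsto\abs{\det h}^{n+1}$, $h\in H_\MM$. Hence, as in \cite[\S3.3]{GRS}, the integral over a compact quotient
\[
L(W)=\int_{H\cap Q\bs H}\ell(W[xh])\,dh
\]
defines an $H$-invariant linear form on $I_{1/2}$. The involution $\mm(w_{2n})$ normalizes $H$ and $H\cap Q$, so a change of variable gives $L(\mm(w_{2n})W)=\epsilon_\pi L(W)$. Both $\mm(w_{2n})$ and $w$ conjugate $\mm(E)$ to its negative, so they differ by an element of $H$. Thus
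\begin{equation}\label{eq: Lw}
L(wW)=\epsilon_\pi L(W).
\end{equation}
Computing on the open cell $\ub(\lieodd)$, we find that $L(W_0)$ is a positive multiple of $\ell(\phi)$. By Lemma \ref{lem: period} in the appendix,
\begin{equation}\label{eq: Lnonzero}
L(W_0)\ne0.
\end{equation}

\begin{lemma}\label{lem: Lsupport}
If $W\in I_{1/2}^\chi$, $Z\in\lieev$ and $Z\notin\lat$, then $L(\uu(Z)W)=0$.
\end{lemma}

\begin{proof}
It is enough to show that $\chi$ is non-trivial on $K\cap\uu(Z)^{-1}H\uu(Z)$. Let $B\in\lieodd$ be such that $B$ and $BZ$ lie in $t\ord$. Then $ZBZ\in\lieodd$ and $ZB=(BZ)^\dagger\in t\ord$. So the exponential $k$ of
\[
\uu(Z)^{-1}\blk0{ZBZ}B0\uu(Z)=\blk{-ZB}0B{BZ}
\]
belongs to this intersection. Since $t$ is small, $\exp(BZ)\equiv1+BZ+\frac12(BZ)^2$ modulo $t^2\ord$. Since $(BZ)^2$ is even, we get $\chi(k)=\psi(\theta(BZ))$.

Let $\norm\cdot$ be the operator norm with unit ball $\ord$, so that $\norm Z>\abs t$. The matrix $z_{i,j}=(u_i,Zu_j)_0$ is symmetric, and $z_{i,j}=0$ unless $j-i$ is odd. Choose $i<j$ with $\abs{z_{i,j}}=\norm Z$ and $j-i$ minimal. Define $B_0\in\lieodd\cap\ord$ by
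\[
B_0=\begin{cases}(u_i,\cdot)_0\,u_i&\text{if }j=i+1,\\(u_i,\cdot)_0\,u_{j-1}+(u_{j-1},\cdot)_0\,u_i&\text{if }j\ge i+3.\end{cases}
\]
Then $\tau\theta(B_0Z)=\tr(B_0Z\tau Y)$ equals $z_{i,j}$ in the first case and $z_{i,j}+z_{i+1,j-1}$ in the second. In both cases its absolute value is $\norm Z$.

Take $B=rB_0$ with $\abs r\le\abs t/\max(1,\norm Z)$. Then $\theta(BZ)$ runs over all elements of absolute value at most $\abs{t/\tau}\min(1,\norm Z)$. This bound exceeds $\abs{t^2/\tau}=\abs c$, so $\chi(k)\ne1$ for some $r$.
\end{proof}

\subsection{A Hecke operator}
For $W\in I_{1/2}^\chi$ put
\[
\TT W=\frac1{\vol(\lat)}\int_\lat\uu(Z)\mm(\varpi)W\,dZ,
\]
where $\varpi$ stands for a scalar matrix. The vector $\mm(\varpi)W$ transforms by $\chi$ under $\mm(K_\MM)\ub(\lat)$, so $\TT W$ is its projection to $I_{1/2}^\chi$. For $j\ge1$ we have
\begin{equation}\label{eq: Tj}
\TT^jW=\mm(\varpi^j)\,\frac1{\vol(\varpi^{-2j}\lat)}\int_{\varpi^{-2j}\lat}\uu(Z)W\,dZ.
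\end{equation}

\begin{lemma}\label{lem: simple}
The eigenvalue $\abs\varpi^{2n^2}$ of $\TT$ on $I_{1/2}^\chi$ has algebraic multiplicity at most one.
\end{lemma}

\begin{proof}
Consider the projection from $I_{1/2}^\chi$ to the unnormalized Jacquet module of $I_{1/2}$ with respect to $Q$. It carries $\TT$ to the action of $\mm(\varpi)$. By \eqref{eq: Tj}, $\TT$ is nilpotent on its kernel. So it suffices to bound the multiplicity for $\mm(\varpi)$ on the $(K_\MM,\psi\circ\theta)$-eigenspace of the Jacquet module.

By the geometric lemma (see \cite{BZ,Ta2}), the Jacquet module is glued from the representations
\[
\abs{\det}^{n+\frac12}\otimes\big(\sigma_1\abs{\det}^{\frac12}\times\sigma_2^\vee\abs{\det}^{-\frac12}\big).
\]
Here $\times$ is parabolic induction, $0\le k\le2n$, and $\sigma_1\otimes\sigma_2$ runs over the composition factors of the normalized Jacquet module of $\pi$ of type $(k,2n-k)$. In the notation of \eqref{eq: exponent}, $\varpi$ acts on this piece by a scalar of absolute value $\abs\varpi^{2n^2+k+2e}$. By \eqref{eq: exponent}, only $k=0$ can contribute. That piece is $\pi^\vee\abs{\det}^n\simeq\pi\abs{\det}^n$, and its $(K_\MM,\psi\circ\theta)$-eigenspace is a line.
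\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: sign}]
Let $L'(W)=MW(x)$. Since $MW\in I_{-1/2}$, we have $L'\circ\TT=\abs\varpi^{2n^2}L'$. The form $L$ is invariant under $\mm(\varpi)$ and $\uu(\lieodd)$. So \eqref{eq: Tj} with $j=1$ and Lemma \ref{lem: Lsupport} give
\[
L(\TT W)=\frac{\vol(\lat\cap\lieev)}{\vol(\varpi^{-2}\lat\cap\lieev)}L(W)=\abs\varpi^{2n^2}L(W).
\]
By Lemma \ref{lem: simple} and \eqref{eq: Lnonzero}, $L'$ is a multiple of $L$ on $I_{1/2}^\chi$. This space is stable under $w$, so the proposition follows from \eqref{eq: Lw}.
\end{proof}

Propositions \ref{prop: FJ} and \ref{prop: sign} and formula \eqref{eq: Mw} together give
\begin{equation}\label{eq: RHS}
A(MW_0,\Phi,1)=\epsilon_\pi\,a\abs2^n\vol(\lat).
\end{equation}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

\subsection{Intertwining of $\chi'$}
Since $t$ is small, $K'=\exp(2\lat)$ and $\chi'(\exp2Z)=\psi(\theta(Z))$ for $Z\in\lat$. Let
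\[
N_*=N'\cap(1+\tfrac t2\ord).
\]
The logarithm is a measure-preserving bijection from $K'$ onto $2\lat$. It also maps $N_*$ and $N'\cap K'$, preserving measures, onto the intersections of $\frac12\lat$ and $2\lat$ with the Lie algebra of $N'$. As $\dim G'=n(2n+1)$ and $\dim N'=n^2$, we obtain
\begin{equation}\label{eq: volume}
\frac{\vol(K')\vol(N_*)}{\vol(N'\cap K')}=\abs2^{n(2n+1)}\vol(\lat)\abs4^{-n^2}=\abs2^n\vol(\lat).
\end{equation}

\begin{lemma}\label{lem: intertwine}
An element $u\in N'$ belongs to $N_*$ if and only if
\begin{equation}\label{eq: intertwine}
\psi(\theta(u^{-1}Zu))=\psi(\theta(Z))\quad\text{for all }Z\in\lat\cap u\lat u^{-1}.
\end{equation}
Moreover, $N_*$ normalizes $K'$ and preserves $\chi'$.
\end{lemma}

\begin{proof}
Let $u\in N_*$. It is a unit of $\ord$, so it normalizes $\lat$ and $K'$. The element $R=\log u$ lies in $\frac12\lat$. For $Z\in\lat$ and $t$ small,
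\[
u^{-1}Zu-Z\equiv ZR-RZ=ZR-(ZR)^\dagger\pmod{t^2\ord}.
\]
The value of $\theta$ on the right-hand side is $\theta(2ZR)\in c\OO$. This proves \eqref{eq: intertwine} and the last assertion.

For the converse, let $\lat^\perp\subset\lie$ be the dual lattice for the pairing $\psi(\tr(ZZ'))$. If $R\in\lat^\perp$ and $Z\in t\ord$, then $2\tr(RZ)=\tr(R(Z-Z^\dagger))\in c\OO$. Hence $\tau\lat^\perp\subset\frac t2\ord$. Condition \eqref{eq: intertwine} says that
\[
uYu^{-1}-Y\in(\lat\cap u\lat u^{-1})^\perp=\lat^\perp+u\lat^\perp u^{-1}.
\]
So $uY_1=Y_2u$ for some $Y_1,Y_2\in\tau Y+\frac t2\ord$. Define $g_1,g_2\in1+\frac t2\ord$ on the basis of $\Lambda$ by $g_iu_j=Y_i^{j-1}u_1$. Since $u$ fixes the vector $u_1$, we have $ug_1=g_2$. Thus $u\in N_*$.
\end{proof}

\subsection{Passage to $\tilde G$}
For $k=\exp2Z\in K'$, let $\hat k\in\tilde G$ be the square of either lift of $\exp Z$. This is a lift of $k$, and it is compatible with conjugation: if $Z$ and $g^{-1}Zg$ both lie in $\lat$, then $\tilde g^{-1}\hat k\tilde g=\widehat{g^{-1}kg}$.

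We claim that $\omega(\hat k)\Phi=\Phi$. Let $\mathbf t=\diag(t^{1-2n},t^{3-2n},\dots,t^{2n-1})\in G'$. The order $\mathbf t^{-1}\ord\mathbf t$ does not depend on $t$. By \eqref{eq: weil2}, neither does the line through $\omega(\tilde{\mathbf t})^{-1}\Phi$. So for small $t$ the set $\mathbf t^{-1}\exp(\lat)\mathbf t$ lies in the image in $G'$ of the open subgroup fixing this line pointwise. Thus $\exp Z$ has a lift which fixes $\Phi$, and the claim follows.

By \eqref{eq: equiv}, for $W\in I_s^\chi$ the function $f=A(W,\Phi,\cdot)$ therefore satisfies
\begin{equation}\label{eq: Kprime}
f(g\hat k)=\chi'(k)f(g),\qquad g\in\tilde G,\ k\in K'.
\end{equation}
Put
\[
A_*(W,g)=\frac1{\vol(N_*)}\int_{N_*}A(W,\Phi,gu)\psi_{N'}(u)^{-1}\,du.
\]
By Lemma \ref{lem: intertwine}, this function still satisfies \eqref{eq: Kprime}. It transforms by $\psi_{N'}$ under $N'$ on the left and under $N_*$ on the right. It agrees with $A(W,\Phi,\cdot)$ at the elements above $\pm1$.

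\begin{lemma}\label{lem: support}
The function $f_0=A_*(W_0,\cdot)$ is supported on $N'K'$, and $f_0(1)=a$.
\end{lemma}

\begin{proof}
Proposition \ref{prop: FJ} gives $f_0(1)=a$. Since $\Phi$ is even, \eqref{eq: weil2}, \eqref{eq: equiv} and the same proposition show that $f_0(\widetilde{-1})$ is a multiple of $W_0(xw)=0$. So it suffices to prove that the support is contained in $\pm N'K'$.

Suppose that $W_0(\gamma v\eta(g))\ne0$ for some $v\in V$. By \eqref{eq: gamma} and Lemma \ref{lem: graph}, $\eta(gk)X=v'X$ for some $k\in K'$ and $v'\in V$. For $i\le n$ we have $v'\iota_+(b_i)=\alpha(z)+\beta(b_i)$ with $z$ in the span of $b_1,\dots,b_n$. As this vector lies in $\eta(gk)X$, we get $(gk)^{-1}b_i=z$. Hence $gk\in P'$. Thus $A(W_0,\Phi,\cdot)$ is supported in $P'K'$. So is $f_0$, because $N_*\subset P'$ normalizes $K'$.

It remains to consider $h\in\GL_n$ with $f_0(\widetilde{\varrho'(h)})\ne0$. Let $r$ be the last row of $h$. Identify $U'$ with the symmetric $n\times n$ matrices $\sigma$, so that $\varrho'(h)$ acts by $\sigma\mapsto h\sigma h^\tp$ and $\psi_{N'}$ becomes $\psi(\frac12\sigma_{n,n})$. The subgroup $U'\cap N_*$ is then given by $\sigma_{i,j}\in\frac c{2t}\tau^{i+j-2n}\OO$. Comparing left and right equivariance, we find
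\[
\psi\big(\tfrac12(r\sigma r^\tp-\sigma_{n,n})\big)=1
\]
for all such $\sigma$. The entry $\sigma_{n,n}$ gives $(r_n-1)(r_n+1)\in4t\OO$. One of the two factors has absolute value at least $\abs2$, so $r_n\in\pm1+2t\OO$. The entries $\sigma_{i,n}=\sigma_{n,i}$ then give $r_i\in2t\tau^{n-i}\OO$ for $i<n$. Hence $h\in\pm\mira_n(1+2t\ord_n)$.

Now apply Lemma \ref{lem: Howe}, with $(t_1,t_2)=(t/2,2t)$, to the two functions $h\mapsto f_0(\widetilde{\varrho'(\pm h)})$. It gives $h\in\pm N_n(1+2t\ord_n)$, and so $\varrho'(h)\in\pm N'K'$.
\end{proof}

\subsection{Conclusion}
Everything above applies to $\psi^{-1}$ in place of $\psi$, with the same $t$, groups and lifts. Let $\tilde W\in\des_{\psi^{-1}}(\pi)$ be the resulting analogue of $A_*(MW_0,\cdot)$. On the right it transforms by $\chi'(k)^{-1}$ under $\hat k$, $k\in K'$, and by $\psi_{N'}^{-1}$ under $N_*$. By \eqref{eq: RHS}, $\tilde W(1)\ne0$.

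Apply \eqref{eq: MI} to $\tilde W$ and the pairs $(\eta(u)W_0,\omega(u)\Phi)$ for $u\in N_*$, multiply by $\psi_{N'}(u)^{-1}$, and average. The average is a finite sum. By \eqref{eq: equiv} and \eqref{eq: RHS} we obtain
\begin{equation}\label{eq: tested}
\stint_{N'}\mathcal J(u)\psi_{N'}(u)\,du=c_\pi\epsilon_\pi\,a\abs2^n\vol(\lat)\,\tilde W(1),
\end{equation}
where
\[
\mathcal J(h)=\int_{N'\bs G'}f_0(\tilde g)\tilde W(\tilde gh)\,dg,\qquad h\in\tilde G.
\]

For $k\in K'$ we have $\mathcal J(\hat kh)=\mathcal J(h\hat k)=\chi'(k)^{-1}\mathcal J(h)$. Since the lifts are compatible with conjugation, any $u\in N'$ with $\mathcal J(u)\ne0$ satisfies \eqref{eq: intertwine}, and so lies in $N_*$. On $N_*$ the integrand in \eqref{eq: tested} is the constant $\mathcal J(1)$. By Lemma \ref{lem: support}, the product $f_0\tilde W$ equals $a\tilde W(1)$ on $N'K'$ and vanishes elsewhere. The left-hand side of \eqref{eq: tested} is therefore
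\[
\vol(N_*)\frac{\vol(K')}{\vol(N'\cap K')}\,a\tilde W(1)=a\abs2^n\vol(\lat)\,\tilde W(1),
\]
by \eqref{eq: volume}. Hence $c_\pi\epsilon_\pi=1$. This proves Theorem \ref{thm: main}, and with it Theorem \ref{thm: intro}.\qed

\subsection{The central sign}
By \eqref{eq: weil2}, \eqref{eq: equiv} and Propositions \ref{prop: FJ} and \ref{prop: sign},
\[
A(MW_0,\Phi,\widetilde{-1})=\gamma_{\psi^{-1}}((-1)^n)\,\epsilon_\pi\,A(MW_0,\Phi,1)\ne0.
\]
So for $\pi$ as in Theorem \ref{thm: main} we also recover the result of \cite{LM} that the central sign of the descent is $\epsilon_\pi$.

\appendix

\section{Non-vanishing of the linear period}

The next lemma follows from the known formula for $\ell$ as an integral over $\mira_{2n}\cap H_\MM$, due to Matringe (see \cite{Ma} and \cite[\S3]{LMmodel}). For completeness we give a proof, by the method of Bernstein \cite{Be} on which that formula rests.

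\begin{lemma}\label{lem: period}
The vector $\phi$ of \eqref{eq: phi} satisfies $\ell(\phi)\ne0$.
\end{lemma}

\begin{proof}
Let $C_k$ be the unipotent radical of $\mira_k$, and put $H_k=H_\MM\cap\GL_k$ and $R_k=H_\MM\cap\mira_k$. Let $\pi_{(2n)}=\pi$, and let $\pi_{(k)}$ be the space of $(C_{k+1},\psi\circ\theta)$-coinvariants of $\pi_{(k+1)}$, with the unnormalized action of $\mira_k$. Let $\phi_k$ be the image of $\phi$ in $\pi_{(k)}$. For $h\in H_\MM$ let $\nu_j(h)$ be the absolute value of the determinant of the block of $h$ whose indices have the parity of $j$. Put $\mu_k=\nu_k\nu_{k+1}\cdots\nu_{2n-1}$.

By descending induction we construct a non-zero $(R_k,\mu_k)$-equivariant linear form $\ell_k$ on $\pi_{(k)}$ with $\ell_k(\phi_k)=\ell(\phi)$. This proves the lemma, because $\pi_{(1)}$ is the line spanned by $\phi_1$. We start with $\ell_{2n}=\ell$. Suppose that $\ell_{k+1}$ is given.

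The space of $C_{k+1}$-coinvariants of $\pi_{(k+1)}$ is a quotient of the unnormalized Jacquet module of $\pi$ of type $(k,2n-k)$. By \eqref{eq: exponent}, the eigenvalues of $z=\varpi I_k\in\GL_k$ on it have absolute value less than $\abs\varpi^{k(2n-k-1)/2}$. On the other hand, $\mu_{k+1}(z)$ is a product of $2n-k-1$ factors which are alternately $\abs\varpi^{\lfloor k/2\rfloor}$ and $\abs\varpi^{\lceil k/2\rceil}$, in this order. So $\mu_{k+1}(z)\ge\abs\varpi^{k(2n-k-1)/2}$. Hence $\ell_{k+1}$ is non-zero on the kernel of the projection to these coinvariants.

By \cite[\S3]{BZ}, this kernel is compactly induced from $\pi_{(k)}\otimes(\psi\circ\theta)$ on $\mira_kC_{k+1}$. A vector $v$ corresponds to the function $h\mapsto\overline{hv}$ on $\GL_k$, where the bar denotes the image in $\pi_{(k)}$. We view such functions as sections over $\mira_k\bs\GL_k=F^k\setminus\{0\}$. Invariance under $C_{k+1}\cap H_\MM$ forces $\ell_{k+1}$ to be supported on the rows $r$ with $r_i=0$ for $i\not\equiv k\pmod 2$. These form the single orbit $R_k\bs H_k$. The modulus character of $R_k$ is $\nu_k$, so Frobenius reciprocity gives
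\[
\ell_{k+1}(v)=\int_{R_k\bs H_k}\mu_{k+1}(h)^{-1}\ell_k(\overline{hv})\,dh
\]
on the kernel, for a non-zero $(R_k,\mu_k)$-equivariant form $\ell_k$.

The vector $v=\phi_{k+1}$ lies in the kernel, since it transforms by a non-trivial character of $C_{k+1}\cap K_\MM$. As in the proof of Lemma \ref{lem: Howe}, the integrand is supported on $R_k(H_k\cap K_\MM)$. It equals $\ell_k(\phi_k)$ on $H_k\cap K_\MM$, where $\theta$ vanishes. So $\ell_{k+1}(\phi_{k+1})$ is a positive multiple of $\ell_k(\phi_k)$, and rescaling $\ell_k$ completes the induction.
\end{proof}

\end{document}
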